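\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{Example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
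\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fD}{\mathfrak D}
\newcommand{\sj}{\langle j\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gaussian Limit Theorems for Squarefree Integers\\ in Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary number field, we find the asymptotic variance of the number of squarefree integers in a short random polydisc, and we prove that this number is asymptotically normal. The variance has order $V^{1/2}(\log V)^{r_2}$, where $V$ is the volume and $r_2$ is the number of complex places. For totally real fields we also prove an invariance principle. Its limit is a multiple of the fractional Brownian sheet with Hurst index $(1/4,\dots,1/4)$ if and only if the class group and the narrow class group have the same $2$-rank, and it is another explicit Gaussian field otherwise. This extends to number fields the theorems of Hall and of Gorodetsky, Mangerel and Rodgers on the rational integers.
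\end{abstract}

\section{Introduction}

Let $K$ be a number field of degree $n$, with $r_1$ real and $r_2$ complex places, and put $r=r_1+r_2$. Its ring of integers $\OO$ is a lattice in $K_\infty=\R^{r_1}\times\mathbb C^{r_2}$. Fix $k\ge2$. For $a\in\OO$, set $\eta(a)=1$ if $a$ is {\it $k$-free}, that is, not divisible by the $k$-th power of a prime ideal, and $\eta(a)=0$ otherwise. We study the centered count
\begin{equation}\label{eq:S}
S(x)=\sum_{a\in\OO}\eta(a)f\Big(\frac{a-x}{H}\Big)-\frac{V}{\zeta_K(k)\sqrt\Delta}\int_{K_\infty} f .
\end{equation}
Here $\Delta$ is the absolute value of the discriminant, and the measure on $K_\infty$ is Lebesgue measure, doubled at each complex place. The {\it window} $f$ is real, bounded, measurable and compactly supported. The main example is the indicator $f_0$ of the polydisc $(0,1]^{r_1}\times\{|z|\le1\}^{r_2}$. The {\it scale} $H=(H_v)_v$ has one positive coordinate for each infinite place $v$, and
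\[
V=\prod_{v\text{ real}}H_v\prod_{v\text{ complex}}H_v^2 .
\]
The point $x$ is uniformly distributed in $B_X=\{x:\max_v|x_v|\le X\}$, and we write $\PP_X,\E_X$ for its law and expectation. The limit theorems concern the regime
\begin{equation}\label{eq:regime}
X\to\infty,\qquad V\to\infty,\qquad \max_vH_v=O(X),\qquad \frac{\log V}{\log X}\to0 .
\end{equation}
The shape of $H$ is otherwise free, and some $H_v$ may tend to zero.

We answer two questions.
\begin{itemize}
\item[(i)] How large is the variance of $S$, and does $S$ satisfy a {\it central limit theorem}?
\item[(ii)] If $K$ is totally real, do the counts in the boxes $x+\prod_v(0,t_vH_v]$, $t\in[0,1]^n$, satisfy an {\it invariance principle}, and with which limit?
\end{itemize}

For $K=\Q$ the answers are known. Hall \cite{hall82} proved that the variance of the number of squarefree integers in an interval of length $H$ is asymptotic to a multiple of $\sqrt H$, and the range of his formula was enlarged by Gorodetsky et al.~\cite{GMRR}. Hall \cite{hall89} also raised the problem of higher moments. After an almost sharp upper bound by Nunes \cite{nunes}, it was solved by Gorodetsky, Mangerel and Rodgers \cite{GMR}. They obtained, in the regime \eqref{eq:regime}, a central limit theorem and convergence to fractional Brownian motion. For general $K$, Cellarosi and Vinogradov \cite{CV} constructed the stationary random field that describes $k$-free integers. Avdeeva \cite{avdeeva} then posed the variance problem, and proved the bound $O(R^{2n-1})$ for $\ell^1$-balls of radius $R$. To our knowledge, neither an asymptotic formula for the variance nor a limit law was known for any $K\ne\Q$.

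Our answer to (i), for squarefree integers in polydiscs, holds in every number field:
\[
\E_XS^2\sim\sigma_K^2V^{1/2}(\log V)^{r_2}\qquad\text{and}\qquad
\frac{S}{V^{1/4}(\log V)^{r_2/2}}\Rightarrow\mathcal N(0,\sigma_K^2),
\]
where
\begin{equation}\label{eq:sigma}
\sigma_K^2=\frac{2^{r_1-r_2-1}}{\pi^{r}\,r_2!}\prod_\fp\Big(1-\frac3{\Nm\fp^2}+\frac2{\Nm\fp^3}\Big)\sum_{\chi:\,\Cl\to\{\pm1\}}L(3/2,\chi).
\end{equation}
The sum is over the real characters of the class group $\Cl$. For $K=\Q$ this is Hall's constant. For every $k$ and every window with sufficient Fourier decay, we also obtain all moments of $S$.

The answer to (ii) depends on the arithmetic of $K$. The {\it fractional Brownian sheet} with Hurst index $(h,\dots,h)$ is the centered Gaussian field on $[0,1]^n$ with covariance
\begin{equation}\label{eq:fbs}
\prod_{v}C_h(s_v,t_v),\qquad C_h(s,t)=\tfrac12\big(s^{2h}+t^{2h}-|s-t|^{2h}\big).
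\end{equation}
Throughout, $h=1/(2k)$. We show that a Gaussian limit always exists, and that it is a multiple of this sheet when $k$ is odd. When $k$ is even, characters of the narrow class group can add further terms to the covariance. For instance, the squarefree integers of $\Q(\sqrt2)$ and $\Q(\sqrt5)$ give a fractional Brownian sheet, and those of $\Q(\sqrt3)$ do not.

The proofs approximate $S$ in $L^2$ by a trigonometric polynomial whose frequencies have small numerators and large denominators. For such frequencies, an elementary count shows that almost all additive relations come from pairings (Lemma~\ref{lem:poly}). The covariance is found by parametrizing the frequencies with the Selmer group of $K$.

Section~\ref{sec:prelim} sets up the probabilistic model. The variance is computed in Section~\ref{sec:var} (Theorem~\ref{thm:var}). Section~\ref{sec:CLT} contains the central limit theorems (Theorems~\ref{thm:CLT} and~\ref{thm:mom}), and Section~\ref{sec:IP} the invariance principle (Theorem~\ref{thm:IP}). Section~\ref{sec:disc} compares the results with earlier work.

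\section{Preliminaries on the profinite model}\label{sec:prelim}

For $y\in K_\infty$, let $|y|_v=|y_v|$ if $v$ is real and $|y|_v=|y_v|^2$ if $v$ is complex. Put $\Nm y=\prod_v|y|_v$, so that $V=\Nm H$. A fractional ideal $\fc$ has covolume $\sqrt\Delta\,\Nm\fc$, and the different $\fD$ has norm $\Delta$. We write $e(t)=e^{2\pi it}$ and $\hat f(z)=\int f(x)e(\Tr xz)\,dx$. Implied constants may depend on $K,k,f$, on the order of a moment and on $\eps$, but never on $H$ or $X$. We use three standard facts.
\begin{itemize}
\item[(C1)] For $x\in K_\infty$ and $y\in K_\infty^\times$, there are $O(1+\Nm y/\Nm\fc)$ points $a\in\fc$ with $|a-x|_v\le|y|_v$ for all $v$. If $x=0$, then $O(\Nm y/\Nm\fc)$ of them are nonzero. Both bounds hold because nonzero elements of $\fc$ have norm at least $\Nm\fc$.
\item[(C2)] For $R\ge2$ and $y\in K_\infty^\times$, a fractional ideal has $O((\log R)^r)$ generators $\xi$ with $R^{-1}\le|y\xi|_v\le R$ for all $v$. This follows from the unit theorem.
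\item[(C3)] There are $O(t)$ integral ideals of norm at most $t$, and an integral ideal $\fa$ has $O(\Nm\fa^\eps)$ divisors.
\end{itemize}

Let $\hat\OO=\prod_\fp\OO_\fp$, and extend $\eta$ to $\hat\OO$ by $\eta(\omega)=\prod_\fp\one\{\omega_\fp\notin\fp^k\OO_\fp\}$. Let $\PP$ be the Haar probability measure on the compact group
\[
\Omega=(K_\infty\times\hat\OO)/\{(a,-a):a\in\OO\}.
\]
We identify $\Omega$ with $\mathcal F\times\hat\OO$, where $\mathcal F$ is a fundamental parallelepiped of $\OO$. Under $\PP$ the coordinates $u\in\mathcal F$ and $\omega_\fp$ are independent and uniform. The characters of $\Omega$ are
\[
\ee_\xi(u,\omega)=e(\Tr\xi u)\,\psi_\xi(\omega),\qquad\xi\in K,
\]
where $\psi_\xi$ is the continuous extension of $b\mapsto e(\Tr\xi b)$ from $\OO$ to $\hat\OO$. We regard $x\in K_\infty$ as the point $(x,0)\in\Omega$. Then \eqref{eq:S} is the restriction of
\begin{equation}\label{eq:Smodel}
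S(u,\omega)=\sum_{a\in\OO}\eta(\omega+a)f\Big(\frac{a-u}H\Big)-\frac{V}{\zeta_K(k)\sqrt\Delta}\int f .
\end{equation}
Unfolding the sum over $a$ gives the expansion in $L^2(\PP)$
\begin{equation}\label{eq:fourier}
S=\sum_{\xi\in K^\times}s(\xi)\ee_\xi,\qquad s(\xi)=\Delta^{-1/2}Vc(\xi)\hat f(H\xi),
\end{equation}
where $c(\xi)=\E[\eta\,\overline{\psi_\xi}]=\prod_\fp c_\fp(\xi)$ and
\begin{equation}\label{eq:c}
c_\fp(\xi)=\begin{cases}1-\Nm\fp^{-k}&\text{if }\ord_\fp(\xi\fD)\ge0,\\ -\Nm\fp^{-k}&\text{if }-k\le\ord_\fp(\xi\fD)<0,\\0&\text{otherwise.}\end{cases}
\end{equation}
For this model and its spectrum, see \cite{grimmett} in the case $K=\Q$ and \cite{CV} in general.

Let $\Lambda=\{\xi\in K^\times:c(\xi)\ne0\}$. For $\xi\in\Lambda$, let $\fr=\fr(\xi)$ be the product of the primes with $\ord_\fp(\xi\fD)<0$. The {\it numerator} $\fb=\fb(\xi)=\xi\fD\fr^k$ is an integral ideal, and
\begin{equation}\label{eq:norm}
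|c(\xi)|\le\Nm\fr^{-k},\qquad V\,\Nm\fb=\Delta\,\Nm(H\xi)\,\Nm\fr^k .
\end{equation}

\begin{Def}
A window $f$ is {\it admissible} if $|\hat f(z)|\ll\prod_v\min(1,|z|_v^{-1})$.
\end{Def}

Admissible windows form a vector space. It contains the smooth windows, and the products of indicators of intervals at the real places with smooth windows at the complex places. In particular $f_0$ is admissible when $r_2=0$. The Fourier transform of the unit disc is $J_1(4\pi|z|)/|z|$, and
\begin{equation}\label{eq:bessel}
\frac{J_1(4\pi|z|)^2}{|z|^2}=\frac{1-\sin 8\pi|z|}{4\pi^2|z|^3}+O(|z|^{-4}),\qquad|z|\ge1 .
\end{equation}
So at a complex place $\hat f_0$ decays only like $|z|_v^{-3/4}$.

If $f$ is admissible, or if $f=f_0$ and $k=2$, then $|\hat f(z)|\ll(\Nm z)^{h-1}$. In both cases \eqref{eq:norm} gives
\begin{equation}\label{eq:coef}
|s(\xi)|\ll V^{h}\,\Nm\fr(\xi)^{-1/2}.
\end{equation}

For $j\in\Z^r$, put $\sj=\sum_vj_v$, $\|j\|=\sum_v|j_v|$ and $Q_j=\{z:2^{j_v}\le|z|_v<2^{j_v+1}\text{ for all }v\}$.

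\begin{Lem}\label{lem:block}
For $j\in\Z^r$ and $B\ge1$,
\[
\sum_{\xi\in\Lambda:\ H\xi\in Q_j,\ \Nm\fb(\xi)\ge B}c(\xi)^2\ll\big(2^{\sj}/V\big)^{2-1/k}\max\big(B,2^{\sj}/V\big)^{-1/2}.
\]
In particular, for admissible $f$,
\begin{equation}\label{eq:tail}
\sum_{\xi\in\Lambda:\ H\xi\in Q_j,\ \Nm\fb(\xi)\ge B}|s(\xi)|^2\ll V^{1/k}\,2^{-\|j\|/k}B^{-1/2}.
\end{equation}
\end{Lem}
\begin{proof}
By (C2), the pair $(\fb,\fr)$ leaves $O(1)$ choices for $\xi$. By \eqref{eq:norm}, $\Nm\fr^k\asymp V\Nm\fb\,2^{-\sj}$ and $\Nm\fb\ge2^{\sj}/V$. By (C3), a given $\fb$ therefore contributes $O((V\Nm\fb\,2^{-\sj})^{1/k-2})$. Summing over $\fb$ and using $1-1/k\ge1/2$ gives the first bound. The second follows from $2^{(2-1/k)i}\min(1,2^{-2i})\le2^{-|i|/k}$ for $i\in\Z$.
\end{proof}

The next lemma, a standard truncated sieve, allows us to replace $\PP_X$ by $\PP$.

\begin{Lem}\label{lem:transfer}
Suppose that $V\ge1$ and $\max_vH_v=O(X)$. Let $m\ge0$ and $\xi\in K$, and let $\fq$ be the denominator of $\xi\fD$ (with $\fq=\OO$ if $\xi=0$). Then
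\[
\big|\E_X[S^m\ee_\xi]-\E[S^m\ee_\xi]\big|\ll V^m\,\Nm\fq\,X^{-1/(2k+4)} .
\]
The bound is uniform over windows that are uniformly bounded and supported in a fixed compact set.
\end{Lem}
\begin{proof}
Up to an error $O(1/X)$ in total variation, $x=u+b$ with $u$ uniform in $\mathcal F$ and $b$ independent and uniform in $\OO\cap B_X$. This is the point $(u,b)$ of $\Omega$. By (C1), for fixed $u$ the sum in \eqref{eq:Smodel} involves $O(V)$ points $a$, all with $\max_v|a_v|\ll X$. After expanding $S^m$, it suffices to show for such points $a_1,\dots,a_m$ that the averages of $\psi_\xi\prod_i\eta(\cdot+a_i)$ over $b$ and over $\omega$ differ by $O(\Nm\fq\,X^{-1/(2k+4)})$.

If a function is bounded by $1$ and periodic modulo an integral ideal $\fm$, its two averages differ by $O(\Nm\fm/X)$. This is seen by tiling with translates of $(\Nm\fm)\mathcal F$. For squarefree $\fl$, let $A_\fl$ be the event that for each $\fp\mid\fl$ some $\omega+a_i$ is divisible by $\fp^k$. It is periodic modulo $\fl^k$, and $\PP(A_\fl)\ll\Nm\fl^{-k+\eps}$. The identity
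\[
\prod_i\eta(\omega+a_i)=\sum_\fl\mu(\fl)\one_{A_\fl}(\omega)
\]
holds almost surely, and also at every $\omega=b\notin\{-a_1,\dots,-a_m\}$.

Put $Y=X^{1/(2k+3)}$. The terms with $\Nm\fl\le Y$ contribute $O(\Nm\fq\,Y^{k+1}/X)$ to the difference. The remaining terms contribute $O(Y^{-1+\eps})$ under $\PP$, and the exceptional points $b=-a_i$ contribute $O(Y/X)$.

For every other $b$, the sum has $O(X^\eps)$ nonzero terms by (C3). A nonzero term with $\Nm\fl>Y$ forces either $A_\fp$ for a prime with $\Nm\fp>Y$, or $A_{\fl'}$ for some $\fl'$ with $Y<\Nm\fl'\le Y^2$. The first alternative has probability $O(\sum_{\Nm\fp>Y}\Nm\fp^{-k})=O(1/Y)$, by (C1) applied to the nonzero integers $b+a_i$. The second has probability $O(Y^{-1+\eps}+Y^{2k+2}/X)$, by periodicity. The total error is $O(\Nm\fq\,X^\eps Y^{-1+\eps})$, which is enough.
\end{proof}

\section{Asymptotic variance}\label{sec:var}

Let $\Cl^+$ be the narrow class group, and let $\mathcal X$ be the group of its characters $\chi$ with $\chi^k=1$. For each $\chi\in\mathcal X$ there is a product $\chi_\infty$ of signs of real coordinates such that $\chi(\alpha\OO)=\chi_\infty(\alpha)$ for all $\alpha\in K^\times$. For $z\in K_\infty^\times$, set
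\begin{gather*}
M(z)=\kappa\sum_{\chi\in\mathcal X}\chi_\infty(z)\,\chi(\fD)\,L(2-1/k,\bar\chi),\\
\kappa=\frac{\Delta^{1/2-1/k}}k\prod_\fp\Big(1-\frac1{\Nm\fp}\Big)\Big(1+\frac1{\Nm\fp}-\frac2{\Nm\fp^k}\Big).
\end{gather*}
By orthogonality, $M(z)$ equals $\kappa|\mathcal X|$ times the sum of $\Nm\fb^{1/k-2}$ over the integral ideals in one coset of $(\Cl^+)^k$. Hence $M>0$.

\begin{Thm}\label{thm:var}
The following hold as $V\to\infty$, uniformly in $H$.
\begin{itemize}
\item[(i)] If $f$ is admissible, then
\[
V^{-1/k}\,\E S^2\to\mathcal Q(f):=\int_{K_\infty}|\hat f(z)|^2M(z)(\Nm z)^{1-1/k}\,dz .
\]
\item[(ii)] If $k=2$ and $f=f_0$, then $\E S^2\sim\sigma_K^2V^{1/2}(\log V)^{r_2}$, with $\sigma_K^2$ as in \eqref{eq:sigma}.
\end{itemize}
Both statements also hold with $\E_X$ in place of $\E$, provided that $\max_vH_v=O(X)$ and $V\le X^{1/(4k+8)}$.
\end{Thm}

The theorem rests on the scaling limit of the spectral measure. Part (a) below is an equidistribution statement of the kind that goes back to Hecke. Part (b) will remove the sine in \eqref{eq:bessel}.

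\begin{Prop}\label{prop:spec}
Let $F$ be Riemann integrable with compact support in $K_\infty^\times$, and let $V\to\infty$.
\begin{itemize}
\item[(a)] We have
\[
\Delta^{-1}V^{2-1/k}\sum_{\xi\ne0}c(\xi)^2F(H\xi)\to\int F(z)M(z)(\Nm z)^{1-1/k}\,dz .
\]
\item[(b)] Let $\tau_v$, $v$ complex, be real numbers such that $\tau=\max_v|\tau_v|\to\infty$ and $\tau\le V^C$ for a fixed $C$. If $F(z)$ is replaced by $F(z)\,e(\sum_v\tau_v|z_v|)$, then the left side in (a) tends to $0$.
\end{itemize}
\end{Prop}
\begin{proof}
{\it Step 1: removing the weights.} Put $g(\fe)=\prod_\fp g_\fp(\ord_\fp\fe)$, where
\[
g_\fp(0)=1-2\Nm\fp^{-k},\quad g_\fp(1)=2\Nm\fp^{-k},\quad g_\fp(2)=-1,\quad g_\fp(i)=0\ \ (i\ge3).
\]
Then $\sum_\fe|g(\fe)|/\Nm\fe<\infty$, and $\sum_\fe g(\fe)/\Nm\fe$ is the Euler product in $\kappa$. Comparing local factors with \eqref{eq:c} gives
\[
c(\xi)^2=\sum_{\fa\subset\OO:\ \xi\fD\fa^k\subset\OO}\Nm\fa^{-2k}\sum_{\fe\mid\fa}g(\fe).
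\]
Let $G(z)=(\Nm z)^2F(z)$. For a fractional ideal $\fc$, let $\Sigma(\fc)$ be the sum of $G(H\xi)$ over those $\xi$ for which $\xi^{-1}\fc$ is the $k$-th power of an integral ideal. Writing $\fb=\xi\fD\fa^k$, we find that the left side in (a) equals
\[
\Delta\,V^{-1/k}\sum_{\fb,\fe\subset\OO}g(\fe)\,\Nm\fb^{-2}\,\Sigma(\fb\fe^{-k}\fD^{-1}).
\]
By (C2) and (C3), $\Sigma(\fc)\ll(V\Nm\fc)^{1/k}$ uniformly in $\fc$, with or without the oscillating factor. By dominated convergence, (a) follows if for each fixed $\fc$
\begin{equation}\label{eq:claim}
V^{-1/k}\Sigma(\fc)\to\frac{\Nm\fc^{1/k}}{k\sqrt\Delta}\sum_{\chi\in\mathcal X}\bar\chi(\fc)\int G(z)\chi_\infty(z)(\Nm z)^{-1-1/k}dz .
\end{equation}
Likewise, (b) follows if the oscillating version of $V^{-1/k}\Sigma(\fc)$ tends to $0$.

\medskip\noindent{\it Step 2: a Riemann sum.} The elements $\beta\in K^\times$ for which $\beta^{-1}\fc$ is the $k$-th power of a fractional ideal $\fa_\beta$ form finitely many cosets of $K^{\times k}$. Let $\beta$ run through representatives. The element $\xi=\beta\alpha^{-k}$ is counted in $\Sigma(\fc)$ exactly when $\alpha\in\fa_\beta^{-1}$. Let $w_k$ be the number of $k$-th roots of unity in $K$, and put $y=H^{1/k}$. Then
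\begin{equation}\label{eq:riemann}
\Sigma(\fc)=\frac1{w_k}\sum_\beta\ \sum_{0\ne w\in y^{-1}\fa_\beta^{-1}}G(\beta w^{-k}).
\end{equation}
Multiplying $y$ by a unit does not change the lattice $y^{-1}\fa_\beta^{-1}$. So we may assume that $y=Zy'$, where $Z=V^{1/(kn)}$ and $y'$ lies in a fixed compact subset of $K_\infty^\times$. The inner sum is then a Riemann sum of mesh $O(1/Z)$, and it equals
\[
V^{1/k}\,\Nm\fa_\beta\,\Delta^{-1/2}\Big(\int G(\beta w^{-k})\,dw+o(1)\Big).
\]
Put $\iota=\gcd(k,2)$. The map $w\mapsto z=\beta w^{-k}$ is $k^{r_2}\iota^{r_1}$-to-one onto $\beta K_\infty^{\times k}$, and $dz/\Nm z=k^n\,dw/\Nm w$. Since $\Nm\beta\,\Nm\fa_\beta^k=\Nm\fc$, we obtain
\begin{equation}\label{eq:nu}
V^{-1/k}\Sigma(\fc)\to\frac{\Nm\fc^{1/k}}{\sqrt\Delta}\,\frac{\iota^{r_1}}{w_kk^r}\int G(z)\,\nu(z)\,(\Nm z)^{-1-1/k}dz,
\end{equation}
where $\nu(z)$ is the number of representatives $\beta$ that lie in $zK_\infty^{\times k}$.

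Let $\Sel$ be the group of classes in $K^\times/K^{\times k}$ whose ideal is a $k$-th power. We have the standard exact sequences
\begin{gather*}
1\to\OO^\times/\OO^{\times k}\to\Sel\to\Cl[k]\to1,\\
1\to\Sel^+\to\Sel\to K_\infty^\times/K_\infty^{\times k}\to\Cl^+/(\Cl^+)^k\to\Cl/\Cl^k\to1,
\end{gather*}
the second of which defines $\Sel^+$. Here $|\OO^\times/\OO^{\times k}|=w_kk^{r-1}$ and $|K_\infty^\times/K_\infty^{\times k}|=\iota^{r_1}$, so $|\Sel^+|=w_kk^{r-1}\iota^{-r_1}|\mathcal X|$. Moreover, $\nu(z)=|\Sel^+|$ if $z$ and $\fc$ have the same image in $\Cl^+/(\Cl^+)^k$, and $\nu(z)=0$ otherwise. Thus
\[
\nu(z)=w_kk^{r-1}\iota^{-r_1}\sum_{\chi\in\mathcal X}\chi_\infty(z)\bar\chi(\fc),
\]
and \eqref{eq:nu} becomes \eqref{eq:claim}.

\medskip\noindent{\it Step 3: oscillation.} By Step 2 we may approximate $G$ in the mean, so assume that it is continuous. It suffices to show that every sequence of parameters has a subsequence along which the inner sums in \eqref{eq:riemann} are $o(Z^n)$. Such a sum has the form
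\[
\sum_{0\ne\alpha\in\fa_\beta^{-1}}G_Z(\alpha/Z)\,e\big(\tau\varphi_Z(\alpha/Z)\big),\qquad\varphi_Z(w)=\sum_{v\text{ complex}}\lambda_v|w_v|^{-k},\qquad\max_v|\lambda_v|\asymp1,
\]
where $G_Z(w)=G(\beta(w/y')^{-k})$. Pass to a subsequence along which $y'$ and $\lambda$ converge, and call the limiting functions $G_*$ and $\varphi_*$.

Choose a $\Z$-basis of $\fa_\beta^{-1}$ whose first vector is rational, and let $\partial$ be the derivative along this vector. For $l\ge1$, the functions $\partial^l|w_v|^{-k}$ are nonconstant and depend on different variables. Hence $\partial^l\varphi_*$ is real analytic and not identically zero on each component of $K_\infty^\times$, and its zero set is null.

Put $l_0=\lceil knC\rceil+2$. With an error that is an arbitrarily small multiple of $Z^n$, we may replace $G_Z$ by a fixed linear combination of indicators of compact parallelepipeds in $K_\infty^\times$. We take their edges parallel to the basis, and we take them disjoint from the zero sets of $\partial\varphi_*,\dots,\partial^{l_0}\varphi_*$. The sum over each parallelepiped splits into $O(Z^{n-1})$ sums $\sum_te(\phi(t))$ over intervals of length $O(Z)$, with
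\[
|\phi^{(l)}|\asymp\tau Z^{-l},\qquad1\le l\le l_0 .
\]
If $\tau\le Z^{1/2}$, the Kusmin--Landau inequality \cite[Theorem 2.1]{GK} bounds such a sum by $O(Z/\tau)$. Otherwise there is an $l\in[2,l_0]$ for which $\vartheta=\tau Z^{-l}$ lies in $(Z^{-3/2},Z^{-1/2}]$. Van der Corput's estimate \cite[Theorems 5.9, 5.11, 5.13]{titchmarsh} then gives the bound
\[
O\big(Z\vartheta^{1/(2^l-2)}+Z^{1-2^{2-l}}\vartheta^{-1/(2^l-2)}\big).
\]
Since $2^{2-l}>\frac32(2^l-2)^{-1}$, the sum is $o(Z)$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
The last assertion follows from Lemma~\ref{lem:transfer}. For (i), apply Proposition~\ref{prop:spec}(a) to $|\hat f|^2$ restricted to finitely many blocks $Q_j$, and bound the other blocks by \eqref{eq:tail}.

We turn to (ii). By a theorem of Hecke \cite[Theorem 176]{hecke}, the class of $\fD$ is a square in $\Cl$. The average of $M$ over the signs of the real coordinates is therefore
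\[
\bar M=\frac12\prod_\fp\Big(1-\frac3{\Nm\fp^2}+\frac2{\Nm\fp^3}\Big)\sum_{\chi:\,\Cl\to\{\pm1\}}L(3/2,\chi),
\]
and $\sigma_K^2=\bar M(2/\pi)^{r_1}(2\pi)^{-r_2}/r_2!$. The function $|\hat f_0|^2$ is even in each real coordinate, and
\begin{equation}\label{eq:int}
\int_\R\frac{\sin^2\pi t}{\pi^2t^2}\,|t|^{1/2}\,dt=\frac2\pi .
\end{equation}
So (i) implies (ii) when $r_2=0$.

Suppose that $r_2\ge1$. Put $\ell=\log_2V$, $j_v^\pm=\max(\pm j_v,0)$ and $j^+=\sum_{v\text{ complex}}j_v^+$. For $\rho>0$ and $B\ge1$ we have $\max(B,\rho)^{-1/2}\le B^{-1/4}\min(1,\rho^{-1/4})$. Hence Lemma~\ref{lem:block} and \eqref{eq:bessel} give
\begin{equation}\label{eq:disctail}
\sum_{H\xi\in Q_j,\ \Nm\fb(\xi)\ge B}|s(\xi)|^2\ll V^{1/2}B^{-1/4}\min\big(1,2^{(\ell-j^+)/4}\big)\prod_{v\text{ real}}2^{-|j_v|/4}\prod_{v\text{ complex}}2^{-j_v^-}.
\end{equation}
For small $\gamma>0$, let $\mathcal J_\gamma$ be the set of $j$ such that
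\[
|j_v|\le1/\gamma\quad(v\text{ real}),\qquad j_v\ge\gamma\ell\quad(v\text{ complex}),\qquad j^+\le(1-\gamma)\ell .
\]
The sum of the right side of \eqref{eq:disctail} over all $j$ is $O(V^{1/2}B^{-1/4}\ell^{r_2})$. Summing instead over the $j$ that violate one of the three conditions, we get
\begin{equation}\label{eq:outside}
\sum_{j\notin\mathcal J_\gamma}\sum_{H\xi\in Q_j}|s(\xi)|^2\ll(\gamma+\ell^{-1})V^{1/2}\ell^{r_2},
\end{equation}
with a constant independent of $\gamma$.

Now fix the complex coordinates of some $j\in\mathcal J_\gamma$. Put $H'_v=2^{-j_v/2}H_v$ for complex $v$ and $H'_v=H_v$ for real $v$, so that $V'=\Nm H'=2^{-j^+}V\ge V^\gamma$. As the real coordinates of $j$ vary, the conditions $H\xi\in Q_j$ combine into $z=H'\xi\in R_\gamma$. Here $R_\gamma$ is given by $2^{-\lfloor1/\gamma\rfloor}\le|z|_v<2^{\lfloor1/\gamma\rfloor+1}$ at the real places and $1\le|z|_v<2$ at the complex places. On this set, \eqref{eq:bessel} gives
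\[
V^2|\hat f_0(H\xi)|^2=V^{1/2}V'^{3/2}F(z)\Big\{\prod_{v\text{ complex}}\big(1-\sin(8\pi2^{j_v/2}|z_v|)\big)+O(V^{-\gamma/2})\Big\},
\]
where
\[
F(z)=\prod_{v\text{ real}}\frac{\sin^2\pi z_v}{\pi^2z_v^2}\prod_{v\text{ complex}}\frac1{4\pi^2|z_v|^3}.
\]
Expand the product in braces into exponentials. Each nonconstant term has $V^{\gamma/2}\le\tau\le V'^{1/\gamma}$ for large $V$, so Proposition~\ref{prop:spec}(b) applies to it at the scale $H'$. Part (a) applies to the constant term and to the error term. The contribution of these frequencies to $\sum|s(\xi)|^2$ is thus, uniformly in $j$,
\[
V^{1/2}\Big(\int_{R_\gamma}F(z)M(z)(\Nm z)^{1/2}dz+o(1)\Big)=V^{1/2}\Big(\bar M\,I_\gamma^{r_1}\Big(\frac{\log2}{2\pi}\Big)^{r_2}+o(1)\Big).
\]
Here $I_\gamma$ is a truncation of the integral \eqref{eq:int}, and $I_\gamma\to2/\pi$ as $\gamma\to0$. The number of choices for the complex coordinates of $j$ is asymptotic to $((1-(r_2+1)\gamma)\ell)^{r_2}/r_2!$. Therefore
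\begin{equation}\label{eq:inside}
\sum_{j\in\mathcal J_\gamma}\sum_{H\xi\in Q_j}|s(\xi)|^2\sim\sigma_\gamma^2\,V^{1/2}(\log V)^{r_2},\qquad\text{where }\lim_{\gamma\to0}\sigma^2_\gamma=\sigma^2_K .
\end{equation}
Together with \eqref{eq:outside}, this proves (ii).
\end{proof}

\section{A central limit theorem}\label{sec:CLT}

Our answer to the first question is the following.

\begin{Thm}\label{thm:CLT}
Let $K$ be any number field, $k=2$ and $f=f_0$. In the regime \eqref{eq:regime}, under $\PP_X$,
\[
\frac{S}{V^{1/4}(\log V)^{r_2/2}}\Rightarrow\mathcal N(0,\sigma_K^2).
\]
\end{Thm}

For admissible windows we can treat every $k$ and every moment. Let $\mu_m$ be the $m$-th moment of $\mathcal N(0,1)$.

\begin{Thm}\label{thm:mom}
Let $K$ be any number field, $k\ge2$, and let $f$ be admissible. For each $m\ge1$ there is a $\delta>0$ such that, for $V\ge2$,
\begin{equation}\label{eq:mom}
\E S^m=\mu_m(\E S^2)^{m/2}+O(V^{mh-\delta}).
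\end{equation}
In the regime \eqref{eq:regime}, under $\PP_X$, we have $V^{-h}S\Rightarrow\mathcal N(0,\mathcal Q(f))$, and all moments converge.
\end{Thm}

The proofs have three ingredients. We assume $V\ge2$ throughout.

\medskip\noindent{\it (i) Trigonometric polynomials with small numerators.} As in \cite{GMR}, moments are weighted counts of the solutions of $\xi_1+\dots+\xi_m=0$, and we must show that pairings dominate.

\begin{Lem}\label{lem:poly}
Let $A\ge1$ and $1\le B\le V$, and fix $C$. Let $\Xi=-\Xi$ be a subset of $\Lambda$ on which
\[
\Nm\fr(\xi)\ge A,\qquad\Nm\fb(\xi)\le B,\qquad V^{-C}\le|H\xi|_v\le V^C\quad\text{for all }v .
\]
Let $T=\sum_{\xi\in\Xi}t(\xi)\ee_\xi$ be real, with $|t(\xi)|\ll\Nm\fr(\xi)^{-1/2}$. Then, for $m\ge3$,
\[
\E T^m=\mu_m(\E T^2)^{m/2}+O\big(B^mA^{-1/(m-1)}(\log V)^{O(1)}\big).
\]
\end{Lem}
\begin{proof}
By \eqref{eq:norm}, $\Nm\fr\le V^{O(1)}$ on $\Xi$. By (C2) and (C3), $\Xi$ has $V^{O(1)}$ elements and
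\begin{equation}\label{eq:l2}
\sum_{\xi\in\Xi}|t(\xi)|^2\ll B(\log V)^{r+1}.
\end{equation}
The moment $\E T^m$ is the sum of $\prod_it(\xi_i)$ over the solutions of $\xi_1+\dots+\xi_m=0$ in $\Xi$. Call a solution {\it pair-free} if no two of its entries have sum zero. We first show that, for $m\ge3$,
\begin{equation}\label{eq:pairfree}
\sum_{\text{pair-free}}\ \prod_i|t(\xi_i)|\ll B^mA^{-1/(m-1)}(\log V)^{O(1)} .
\end{equation}

Write $\fr_i=\fr(\xi_i)$ and $\fb_i=\fb(\xi_i)$. For nonempty $I\subset\{1,\dots,m\}$, let $\fg_I$ be the product of the primes that divide $\fr_i$ precisely for $i\in I$. In a solution no prime divides exactly one $\fr_i$, so only sets with $|I|\ge2$ occur. At the cost of a factor $(\log V)^{O(1)}$, we may assume that $G_I\le\Nm\fg_I<2G_I$ for given numbers $G_I\ge1$. Let $I_0=\{i,i'\}$ maximize $G_I$ among the sets with two elements.

Choose all the $\fb_l$, and all the $\fg_I$ with $I\ne I_0$. There are $O(B^m\prod_{I\ne I_0}G_I)$ ways to do so. This determines the ideal of $\xi_l$ for each $l\notin I_0$. It also determines the ideal of $\xi_i/\xi_{i'}$, which is $\fb_i\fb_{i'}^{-1}(\fr_{i'}/\fr_i)^k$, because $\fg_{I_0}$ cancels. By (C2), there remain $(\log V)^{O(1)}$ choices for the elements $\xi_l$, $l\notin I_0$, and for the ratio $\xi_i/\xi_{i'}$. This ratio is not $-1$, so the equation
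\[
\xi_{i'}\Big(1+\frac{\xi_i}{\xi_{i'}}\Big)=-\sum_{l\notin I_0}\xi_l
\]
determines $\xi_{i'}$, and then $\xi_i$.

Each solution has weight $O(\prod_IG_I^{-|I|/2})$. The total weight is therefore
\[
\ll B^m(\log V)^{O(1)}\,G_{I_0}^{-1}\prod_{|I|\ge3}G_I^{-1/2}.
\]
Since $A\le\Nm\fr_1\ll G_{I_0}^{m-1}\prod_{|I|\ge3}G_I$ and $m-1\ge2$, we obtain \eqref{eq:pairfree}.

Given any solution, remove pairs with sum zero for as long as possible. If some entries remain, they form a pair-free solution of length $m'\in[3,m]$. By \eqref{eq:l2} and \eqref{eq:pairfree}, such solutions contribute only to the error term.

If no entries remain, then $m$ is even and the solution is compatible with one of the $\mu_m$ pairings of the indices. Each pairing contributes $(\E T^2)^{m/2}$. A solution compatible with two pairings contains two pairs with the same entries $\pm\xi$. So the overcount is $O(\sum|t|^4(\sum|t|^2)^{m/2-2})$. This is within the error term, by \eqref{eq:l2} and $|t|^2\ll1/A$.
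\end{proof}

\noindent{\it (ii) A moment inequality with a small loss.} The next proof adapts the argument of Nunes \cite{nunes} for $K=\Q$. That argument balances a trivial bound against the fundamental lemma of Montgomery and Vaughan \cite{MV}.

\begin{Lem}\label{lem:rough}
If $f$ is admissible and $m\ge2$ is even, then $\|S\|_m\ll V^{h+\eps}$ for every $\eps>0$.
\end{Lem}
\begin{proof}
For squarefree $\fr$, let $S_\fr$ be the part of \eqref{eq:fourier} with $\xi\in\Lambda$ and $\fr(\xi)=\fr$. It depends only on $u$ and on $\omega$ modulo $\fr^k$, and it has mean zero in each $\omega_\fp$ with $\fp\mid\fr$. The conditional expectation of $S$ given $u$ and finitely many $\omega_\fp$ is a finite sum of the $S_\fr$. These conditional expectations converge boundedly to $S$, so
\begin{equation}\label{eq:expand}
\E S^m\le\sum_{\fr_1,\dots,\fr_m}\big|\E\,S_{\fr_1}\cdots S_{\fr_m}\big| .
\end{equation}
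Put $U=V/\Nm\fr^k$, and let $\E_\omega$ denote expectation with $u$ fixed. We claim that
\begin{equation}\label{eq:two}
\|S_\fr\|_m\ll V^\eps,\qquad\big\|(\E_\omega S_\fr^2)^{1/2}\big\|_m\ll V^\eps U^{1/2}.
\end{equation}

Let $p=m/(m-1)$ and $0<\eps<p-1$. By (C1), the number of $\xi\in\fr^{-k}\fD^{-1}$ with $H\xi\in Q_j$ is $O(2^{\sj}/U)$. This number is an integer, so it is also $O((2^{\sj}/U)^{p-\eps})$. Those $\xi$ that occur in $S_\fr$ satisfy $|s(\xi)|\ll U\prod_v\min(1,2^{-j_v})$. The Hausdorff--Young inequality gives
\[
\|S_\fr\|_m^p\ll U^\eps\sum_j\prod_v2^{(p-\eps)j_v}\min(1,2^{-pj_v})\ll V^\eps .
\]
This is the first bound in \eqref{eq:two}. It implies the second when $U\ge1$, by Jensen's inequality.

For $U<1$, let $Y=\sum_af((a-u)/H)\one\{\omega+a\in\fr^k\hat\OO\}$. Let $\E_\fp$ denote averaging over $\omega_\fp$. Comparing Fourier coefficients shows that $S_\fr$ is a multiple of $\prod_{\fp\mid\fr}(1-\E_\fp)Y$, by a constant of modulus at most $1$. For each $u$, this operator is an orthogonal projection. By (C1), $|Y|\ll1$ and $\E_\omega|Y|\ll U$. Hence $\E_\omega S_\fr^2\ll U$, and \eqref{eq:two} is proved.

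A term in \eqref{eq:expand} vanishes unless every prime factor of $\fl=\operatorname{lcm}(\fr_1,\dots,\fr_m)$ divides at least two of the $\fr_i$. In that case the fundamental lemma states that
\[
\E_\omega\prod_i|S_{\fr_i}|\le\Nm\fl^{-k}\prod_i\Nm\fr_i^{k/2}\big(\E_\omega S_{\fr_i}^2\big)^{1/2}.
\]
To prove it, sum over the residues modulo $\fp^k$ for one prime at a time, using the Cauchy--Schwarz inequality and $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^2}$. H\"older's inequality and the two bounds in \eqref{eq:two} now show that the term is $O(V^{m\eps}\min(1,V^{m/2}\Nm\fl^{-k}))$. Each $\fl$ arises from $O(\Nm\fl^\eps)$ tuples. Splitting the sum at $\Nm\fl=V^{mh}$ gives $\E S^m\ll V^{mh+O(\eps)}$.
\end{proof}

\noindent{\it (iii) Approximation in mean square.} It remains to choose $\Xi$ so that it carries almost all of the variance.

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
Formula \eqref{eq:mom} is trivial for $m\le2$. Let $m\ge3$ and $\theta=1/(16km^2)$. Let $\Xi$ consist of the $\xi\in\Lambda$ with $\Nm\fb(\xi)\le V^\theta$ and $H\xi\in Q_j$ for some $\|j\|\le\theta\log_2V$. By \eqref{eq:norm}, $\Nm\fr^k\gg V^{1-\theta}$ on $\Xi$, and so $\Nm\fr\gg V^h$. Put
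\[
T=V^{-h}\sum_{\xi\in\Xi}s(\xi)\ee_\xi,\qquad R=V^{-h}S-T .
\]
By \eqref{eq:tail}, $\|T\|_2\ll1$ and $\|R\|_2^2\ll V^{-\theta/(2k)}$. By \eqref{eq:coef}, Lemma~\ref{lem:poly} applies to $T$. For moments of order at most $2m$, its error term is
\[
\ll V^{2m\theta-1/(4km)}(\log V)^{O(1)}\ll V^{-\theta}.
\]
In particular $\|T\|_{2m}\ll1$, and Lemma~\ref{lem:rough} gives $\|R\|_{2m}\ll V^\eps$. By interpolation,
\[
\|R\|_m\le\|R\|_2^{1/(m-1)}\|R\|_{2m}^{(m-2)/(m-1)}\ll V^{-\delta}
\]
for some $\delta\in(0,\theta)$, if $\eps$ is small enough. Replacing $T$ by $V^{-h}S$ thus changes the second and the $m$-th moments by $O(V^{-\delta})$, which proves \eqref{eq:mom}. The last assertion follows from Lemma~\ref{lem:transfer}, Theorem~\ref{thm:var}(i) and the method of moments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
If $r_2=0$, the result is contained in Theorem~\ref{thm:mom}. Let $r_2\ge1$, and fix a small $\gamma>0$. Let $\Xi$ consist of the $\xi\in\Lambda$ with $\Nm\fb(\xi)\le\ell=\log_2V$ and $H\xi\in Q_j$ for some $j\in\mathcal J_\gamma$. By \eqref{eq:norm}, $\Nm\fr\gg_\gamma V^{\gamma/2}$ on $\Xi$. Put $T=V^{-1/4}\sum_{\xi\in\Xi}s(\xi)\ee_\xi$.

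By \eqref{eq:disctail}, the frequencies with $\Nm\fb>\ell$ contribute $o(V^{1/2}\ell^{r_2})$ to $\E S^2$. Hence \eqref{eq:inside} and \eqref{eq:outside} give
\[
\E T^2\sim\sigma_\gamma^2(\log V)^{r_2},\qquad\limsup\frac{\E(V^{-1/4}S-T)^2}{(\log V)^{r_2}}\ll\gamma .
\]
By \eqref{eq:coef}, Lemma~\ref{lem:poly} applies to $T$, and its error term tends to zero. So the moments of $T/(\log V)^{r_2/2}$ converge to those of $\mathcal N(0,\sigma_\gamma^2)$.

The polynomial $T$ has $V^{O(1)}$ terms, with bounded coefficients and with denominators of norm $V^{O(1)}$. By Lemma~\ref{lem:transfer} and \eqref{eq:regime}, the expectations of $T^m$, $ST$ and $S^2$ under $\PP_X$ and under $\PP$ differ by $o(1)$. Consequently, under $\PP_X$ we have $T/(\log V)^{r_2/2}\Rightarrow\mathcal N(0,\sigma_\gamma^2)$, and the mean square bound above still holds. Letting $\gamma\to0$ completes the proof, by \cite[Theorem 3.2]{billingsley}.
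\end{proof}

\section{An invariance principle}\label{sec:IP}

In this section $K$ is totally real. For $t\in[0,1]^n$, let $W_X(t)$ be $V^{-h}S$ for the window $\one_{(0,t]}$, where $(0,t]=\prod_v(0,t_v]$. For a set $J$ of places, put
\[
M_J=\kappa\sum_{\chi\in\mathcal X:\ \chi_\infty(z)=\prod_{v\in J}\sgn z_v}\chi(\fD)\,L(2-1/k,\bar\chi).
\]
Thus $M(z)=\sum_JM_J\prod_{v\in J}\sgn z_v$. Since $M>0$, the $M_J$ are real and $M_\emptyset>0$. Since $\chi_\infty(-1)=1$, we have $M_J=0$ when $|J|$ is odd. With $C_h$ as in \eqref{eq:fbs}, set
\[
\tilde C_h(s,t)=\tfrac12\big(s^{2h}-t^{2h}-\sgn(s-t)|s-t|^{2h}\big),\qquad a_h=\frac{(2\pi)^{2h-1}}{\Gamma(2h+1)\sin\pi h}.
\]

\begin{Thm}\label{thm:IP}
In the regime \eqref{eq:regime}, under $\PP_X$, the process $W_X$ converges weakly in $D[0,1]^n$ to a continuous centered Gaussian field $W$ with
\begin{equation}\label{eq:cov}
\E W(s)W(t)=a_h^n\sum_{|J|\text{ even}}M_J\,(-\tan^2\pi h)^{|J|/2}\prod_{v\in J}\tilde C_h(s_v,t_v)\prod_{v\notin J}C_h(s_v,t_v).
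\end{equation}
The field $W$ is a multiple of a fractional Brownian sheet if and only if $M_J=0$ for all $J\ne\emptyset$, and its Hurst index is then $(h,\dots,h)$. This condition always holds when $k$ is odd. When $k=2$, it holds if and only if $\Cl$ and $\Cl^+$ have the same $2$-rank.
\end{Thm}

\begin{Example}
Let $K$ be real quadratic and $k=2$. By genus theory, the real characters of $\Cl^+$ correspond to the factorizations of $\Delta$ into two discriminants, and $\chi_\infty\ne1$ when both factors are negative. So the limit is a multiple of a fractional Brownian sheet exactly when no prime $p\equiv3\pmod4$ divides $\Delta$.

For $K=\Q(\sqrt3)$ we have $\fD=(2\sqrt3)$, and the nontrivial character takes the value $-1$ on $\fD$. With $h=1/4$, the covariance \eqref{eq:cov} is $4\kappa/\pi^2$ times
\[
\zeta_K(\tfrac32)\,C_h(s_1,t_1)C_h(s_2,t_2)+L(\tfrac32,\chi_{-3})L(\tfrac32,\chi_{-4})\,\tilde C_h(s_1,t_1)\tilde C_h(s_2,t_2).
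\]
The second term vanishes for $s=t$, so it cannot be detected from the variance of a single box.
\end{Example}

We treat the finite-dimensional distributions and tightness in turn, and then identify the limit. Both propositions are stated under $\PP_X$ in the regime \eqref{eq:regime}.

\begin{Prop}[Finite-dimensional distributions]\label{prop:fdd}
The finite-dimensional distributions of $W_X$ converge to centered Gaussian laws with covariance \eqref{eq:cov}.
\end{Prop}
\begin{proof}
Linear combinations of the windows $\one_{(0,t]}$ are admissible. By Theorem~\ref{thm:mom} and the Cram\'er--Wold device, the limit is Gaussian with covariance
\[
\sum_JM_J\prod_v\int_\R\frac{(e(s_vz)-1)(e(-t_vz)-1)}{4\pi^2|z|^{1+2h}}\,(\sgn z)^{\one\{v\in J\}}\,dz .
\]
For real $b$ we have the classical formulas
\[
\int_\R\frac{1-\cos2\pi bz}{4\pi^2|z|^{1+2h}}\,dz=\frac{a_h}2|b|^{2h},\qquad
\int_\R\frac{\sgn(z)\sin2\pi bz}{4\pi^2|z|^{1+2h}}\,dz=\frac{a_h}2\tan(\pi h)\sgn(b)|b|^{2h}.
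\]
The integral at $v$ is therefore $a_hC_h(s_v,t_v)$ if $v\notin J$, and $-ia_h\tan(\pi h)\tilde C_h(s_v,t_v)$ if $v\in J$.
\end{proof}

\begin{Prop}[Tightness]\label{prop:tight}
There are continuous processes $\tilde W_X$, tight in $C[0,1]^n$, with $\sup_t|W_X(t)-\tilde W_X(t)|\ll V^{-h}$.
\end{Prop}
\begin{proof}
Fix an even $m>n/h$. Let $S'$ be the centered count in a sub-box of $(0,H]$ of volume $V'$. By (C1), $|S'|\ll1+V'$. The measure $\PP$ is invariant under translations by $K_\infty$. So for $V'\ge2$ we may apply \eqref{eq:mom} and \eqref{eq:tail} to $f_0$, with the side lengths of the sub-box as the scale. In all cases this gives $\E|S'|^m\ll(1+V')^{mh}$. By Lemma~\ref{lem:transfer} and \eqref{eq:regime}, the same bound holds under $\PP_X$, uniformly over the sub-boxes.

The difference $V^h(W_X(t)-W_X(s))$ is a signed sum of $n$ such counts, each with $V'\le V|t-s|$. Hence
\begin{align}
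|W_X(t)-W_X(s)|&\ll V^{-h}(1+V|t-s|),\label{eq:det}\\
\E_X|W_X(t)-W_X(s)|^m&\ll(V^{-1}+|t-s|)^{mh}.\label{eq:inc}
\end{align}
Let $\tilde W_X$ be the multilinear interpolation of $W_X$ on the grid of mesh $1/\lceil V\rceil$. By \eqref{eq:det}, it is uniformly within $O(V^{-h})$ of $W_X$, and its Lipschitz constant is $O(V^{1-h})$. Use the Lipschitz bound for $|t-s|\le1/V$, and \eqref{eq:inc} otherwise. This yields
\[
\E_X|\tilde W_X(t)-\tilde W_X(s)|^m\ll|t-s|^{mh}\qquad\text{for all }s,t .
\]
Since $mh>n$ and $\tilde W_X(0)=0$, the Kolmogorov--Chentsov criterion gives tightness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IP}]
The convergence follows from Propositions~\ref{prop:fdd} and~\ref{prop:tight}. The variance of $W(t)$ is $a_h^nM_\emptyset\prod_vt_v^{2h}$, so $(h,\dots,h)$ is the only possible Hurst index. The kernel $C_h$ is symmetric, the kernel $\tilde C_h$ is antisymmetric, and neither vanishes identically. The products in \eqref{eq:cov} are therefore linearly independent, which gives the stated criterion.

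If $k$ is odd, then $\chi_\infty=\chi_\infty^k=1$ for all $\chi\in\mathcal X$, so the criterion holds.

Let $k=2$. Two characters in $\mathcal X$ with the same $\chi_\infty$ differ by a real character of $\Cl$. By Hecke's theorem they agree on $\fD$. Also $L(3/2,\chi)>0$, by the Euler product. So all terms of $M_J$ have the same sign, and $M_J=0$ only if the sum defining it is empty. The criterion thus says that every real character of $\Cl^+$ factors through $\Cl$. This is equivalent to the equality of the $2$-ranks.
\end{proof}

\section{Discussions}\label{sec:disc}

The closest earlier work is that of Gorodetsky, Mangerel and Rodgers \cite{GMR}. For $K=\Q$, Theorems~\ref{thm:CLT}--\ref{thm:IP} are essentially theirs, and they also treat more general sieves on $\Z$. To bound the off-diagonal solutions they use refinements of the fundamental lemma together with the P\'olya--Vinogradov inequality. Here the numerators are first made small by an approximation in $L^2$, after which the count in Lemma~\ref{lem:poly} is elementary. The decomposition into the ideals $\fg_I$ is a standard device in counting sums of fractions; see for instance \cite{BK}. The logarithms in \eqref{eq:disctail}--\eqref{eq:inside} and the sign-dependent terms in \eqref{eq:cov} have no counterpart over $\Q$.

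Avdeeva \cite{avdeeva} considered $\ell^1$-balls with respect to an integral basis, centered at lattice points. These windows differ from ours, and the choice matters. Take for $f$ the indicator of the parallelepiped spanned by an integral basis, let $H=(R,\dots,R)$, and let $\xi$ be a vector of the dual basis. Then \eqref{eq:fourier} gives
\[
|s(\xi)|=\frac{R^{n-1}|\sin\pi R|}{\pi\zeta_K(k)} .
\]
For $n\ge2$, this single periodic term is typically much larger than $V^h=R^{n/(2k)}$. It comes from a face of the window that is parallel to a lattice hyperplane. Windows adapted to the places of $K$ avoid this effect.

Two central limit theorems for other point sets are related to ours. Levin \cite{levin} proved one for the number of all points of a totally real algebraic lattice in a box. Ji \cite{ji} recently proved one for coprime pairs of rational integers in a randomly translated disc of radius $R$, with variance of order $R\log R$. Theorem~\ref{thm:var} gives the same order for squarefree integers in an imaginary quadratic field. For example, for $K=\Q(i)$ the variance is asymptotic to
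\[
\frac{\zeta_K(3/2)}{2\pi}\prod_\fp\Big(1-\frac3{\Nm\fp^2}+\frac2{\Nm\fp^3}\Big)\,R\log R .
\]

Two cases are not covered. First, for $k\ge3$ and $r_2\ge1$ we treat only admissible windows, which excludes sharp discs. Second, the limit laws require $V=X^{o(1)}$, although each fixed moment in Theorem~\ref{thm:mom} is obtained for $V$ up to a power of $X$, by Lemma~\ref{lem:transfer}. The same restriction appears in \cite{GMR}, and we know of no Gaussian limit law with $V$ a fixed power of $X$, even for $K=\Q$.

\end{document}
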